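\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\let\eps=\varepsilon
\let\phi=\varphi
\let\rho=\varrho
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\hp}{\hat p}
\newcommand{\can}{\overset{*}{\longrightarrow}}
\newcommand{\Gk}{G^{(k)}(n,p)}

\begin{document}

\title[Thresholds for canonical colourings]{Thresholds for canonical colourings in random graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

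\begin{abstract}
Kam\v{c}ev and Schacht proved for $\ell\ge4$ that $n^{-2/(\ell+1)}$ is the threshold for the property that every edge colouring of $G(n,p)$, with any number of colours, contains a copy of $K_\ell$ that is canonical in the sense of Erd\H{o}s and Rado. They asked what happens for other ordered graphs and for hypergraphs. We prove the $1$-statement in general: for every ordered $k$-uniform hypergraph $H$ and $p\ge Cn^{-1/m_k(H)}$, every colouring of $\Gk$ contains a canonical copy of $H$ with probability $1-e^{-\Omega(pn^k)}$. This confirms a conjecture of Alvarado, Kohayakawa, Morris, and Mota.

We also prove the $0$-statements for all ordered graphs and all complete hypergraphs. Here the threshold is $n^{-1/m_k(H)}$, except for the triangle, where it is $n^{-2/3}$, and for an explicit family of forests. The $1$-statement follows from a transference theorem for colourings with arbitrarily many colours, which is obtained by merging colours at random.
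\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How sparse can a random structure be and still obey a given theorem of Ramsey theory? We study this question for the binomial random $k$-uniform hypergraph (or \emph{$k$-graph}) $\Gk$ on the vertex set $[n]$, where $G^{(2)}(n,p)=G(n,p)$. A function $\hp(n)$ is the \emph{threshold} of an increasing property if the probability that $\Gk$ has the property tends to $0$ for $p\ll\hp$ (the \emph{$0$-statement}) and to $1$ for $p\gg\hp$ (the \emph{$1$-statement}). For a $k$-graph $H$ with at least two edges put
\begin{equation}\label{eq:mk}
m_k(H)=\max\Big\{\frac{e(J)-1}{v(J)-k}\colon J\subseteq H,\ e(J)\ge2\Big\}\,.
\end{equation}
We call $H$ \emph{strictly balanced} if only $J=H$ attains this maximum. For a fixed number of colours, the graph case was settled by R\"odl and Ruci\'nski~\cite{RR93,RR95}.

\begin{thm}[R\"odl \& Ruci\'nski]\label{thm:RR}
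Let $r\ge2$ and let $H$ be a graph containing a cycle. Then $n^{-1/m_2(H)}$ is the threshold for the property that every $r$-colouring of the edges of $G(n,p)$ contains a monochromatic copy of $H$.\qed
\end{thm}

The $1$-statement was extended to hypergraphs in~\cite{FRS,CG}. The constants in these results depend on $r$, and with an unlimited supply of colours monochromatic copies can of course be avoided. The appropriate substitute is due to Erd\H{o}s and Rado~\cite{ER}. Let $G$ and $H$ be \emph{ordered} $k$-graphs, that is, with linearly ordered vertex sets. For an edge $e=\{x_1<\dots<x_k\}$ and $S\subseteq[k]$ let $e_S=\{x_i\colon i\in S\}$. An order-preserving copy of $H$ in $G$ is \emph{canonical} under $\phi\colon E(G)\to\NN$ if there is a set $S\subseteq[k]$ such that all edges $e$, $e'$ of the copy satisfy
\[
\phi(e)=\phi(e')\quad\Longleftrightarrow\quad e_S=e'_S\,.
\]
For graphs, the choices $S=\emptyset$, $\{1\}$, $\{2\}$, $\{1,2\}$ describe the \emph{monochromatic}, \emph{min-coloured}, \emph{max-coloured}, and \emph{rainbow} copies. We write $G\can(H)$ if every colouring of $E(G)$ admits a canonical copy of $H$, and $\hp_H$ denotes the threshold for $\Gk\can(H)$.

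\begin{thm}[Erd\H{o}s \& Rado]\label{thm:ER}
For all $\ell>k\ge2$ there is an $R$ with $K_R^{(k)}\can(K^{(k)}_\ell)$.\qed
\end{thm}

Kam\v{c}ev and Schacht~\cite{KS} found the random counterpart for complete graphs.

\begin{thm}[Kam\v{c}ev \& Schacht]\label{thm:KS}
For every $\ell\ge4$ there is a $C>0$ such that for $p\ge Cn^{-2/(\ell+1)}$ we have $G(n,p)\can(K_\ell)$ asymptotically almost surely (a.a.s.).\qed
\end{thm}

Together with Theorem~\ref{thm:RR} this gives $\hp_{K_\ell}=n^{-1/m_2(K_\ell)}$ for $\ell\ge4$. Their method also applies to strictly balanced graphs, but then it does not control the ordering of the copy. They left open the threshold for the triangle, the threshold for ordered graphs that are not complete, and the extension to hypergraphs.

Alvarado, Kohayakawa, Morris, and Mota treated colourings from prescribed lists of bounded size~\cite{AKMMlist} and, in a setting where the host graph is unordered, even cycles up to a factor $\log n$~\cite{AKMMcycles}. In the integers, sparse random versions of the canonical theorems of van der Waerden and Rado type were obtained in~\cite{AKMMO,ABLM} and~\cite{LWWY}, respectively. Our main result is the $1$-statement for all ordered hypergraphs.

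\begin{thm}\label{thm:main}
For every $k\ge2$ and every ordered $k$-graph $H$ with at least two edges there are $c$, $C>0$ such that for $Cn^{-1/m_k(H)}\le p\le1$ the following holds with probability at least $1-e^{-cpn^k}$. Every colouring of the edges of $\Gk$ admits at least $cp^{e(H)}n^{v(H)}$ canonical copies of $H$.
\end{thm}

For graphs we can say exactly when this bound is the threshold. The \emph{mirror image} of an ordered graph is obtained by reversing the order. An ordered forest is \emph{exceptional} if it or its mirror image has one of the following properties:
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} all edges, with at most one exception, have the same minimum;
\item\label{E2} every component is a star whose centre precedes its leaves.
\end{enumerate}
Let $t(H)$ be the least $t$ such that $F\can(H)$ for some ordered forest $F$ whose components have at most $t$ edges each, and let $t(H)=\infty$ if there is no such forest.

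\begin{thm}\label{thm:graphs}
Let $H$ be an ordered graph with at least two edges and no isolated vertices.
\begin{enumerate}[label=\upshape({\itshape\alph*\,})]
\item If $H$ is a triangle, then $\hp_H=n^{-2/3}$.
\item If $H$ is an exceptional forest, then $t(H)<\infty$ and $\hp_H=n^{-1-1/t(H)}$.
\item In all other cases $\hp_H=n^{-1/m_2(H)}$.
\end{enumerate}
\end{thm}

The upper bound for the triangle was noted in~\cite{KS}. The next result shows that the triangle is the only clique, in any uniformity, with an unusual threshold.

\begin{thm}\label{thm:cliques}
For all $\ell>k\ge3$ we have $\hp_{K_\ell^{(k)}}=n^{-(\ell-k)/(\binom\ell k-1)}$.
\end{thm}

We record two consequences of Theorem~\ref{thm:main}. Following~\cite{AKMMcycles}, say that $G$ has the \emph{$H$-canonical Ramsey property} for an unordered graph $H$ if, for every colouring of $E(G)$ and every ordering of $V(H)$, some copy of $H$ is monochromatic, rainbow, or min-coloured with respect to that ordering. The following was conjectured in~\cite{AKMMcycles}.

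\begin{cor}\label{cor:conj}
If $H$ is a connected graph other than a star or a triangle, then $n^{-1/m_2(H)}$ is the threshold for the $H$-canonical Ramsey property of $G(n,p)$.
\end{cor}

The second consequence provides locally sparse hosts.

\begin{cor}\label{cor:structure}
For every ordered $k$-graph $H$ with at least two edges and every $h\in\NN$ there is an ordered $k$-graph $G\can(H)$ such that $m_k(F)\le m_k(H)$ for every $F\subseteq G$ with at most $h$ vertices and at least two edges.
\end{cor}

For $H=K^{(k)}_\ell$ and $h=2\ell$, this $G$ contains no $K^{(k)}_{\ell+1}$, and no two of its copies of $H$ share more than $k$ vertices. For $k=2$ and $\ell\geq4$ this is~\cite[Corollary~1.4]{KS}. See~\cite{ABRRSS} for related structural results on all ordered graphs.

Let us describe the idea behind Theorem~\ref{thm:main}. By Theorem~\ref{thm:ER} and averaging, a proportion $\alpha=\alpha(H)>0$ of the copies of $H$ in $K^{(k)}_n$ is canonical under any colouring. For a fixed number $r$ of colours, the random hypergraph inherits this proportion up to a small error. The number $r$ affects the constant $C$, but it does not affect $\alpha$. Now take an arbitrary colouring of $\Gk$ and rename every colour by a random element of $[r]$. This changes the colour pattern of a given copy of $H$ with probability $O(1/r)$. So if $r$ is much larger than $1/\alpha$, then many copies were canonical before the renaming.

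Colours are also merged in~\cite{KS,AKMMO,ABLM,LWWY}, and a dense count that is independent of the number of colours is used in~\cite{LWWY}. Those arguments merge only rare colours and treat frequent colours separately. Merging all colours at random makes this distinction unnecessary.

\subsection*{Organisation}
Section~\ref{sec:main} formulates an abstract transference theorem, reduces it to two lemmata, and derives Theorem~\ref{thm:main} and both corollaries. The lemma on boundedly many colours is proved in Section~\ref{sec:few}. Theorems~\ref{thm:graphs} and~\ref{thm:cliques} are proved in Sections~\ref{sec:graphs} and~\ref{sec:cliques}, and Section~\ref{sec:conclusion} lists what remains open.

\section{Proof of the main result}\label{sec:main}

\subsection{Transference for arbitrary colourings}
A \emph{pattern system} is an $s$-uniform hypergraph $\cH$ on a set $V$ of $N$ vertices in which every edge $E$ comes with a set of partitions of $E$, called \emph{admissible}. We write $|\cH|\ge1$ for the number of edges. Repeated edges are allowed and are counted with multiplicity. Let $\Delta_j$ be the largest number of edges containing $j$ given vertices. We call $\cH$ \emph{$(B,\tau)$-bounded} if
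\[
\Delta_j\le B\tau^{j-1}\frac{|\cH|}{N}\qquad\text{for all }j\in[s]\,.
\]

For $W\subseteq V$ let $\cH[W]$ consist of the edges contained in $W$. An edge of $\cH[W]$ is \emph{admissible under} $\phi\colon W\to\NN$ if its partition into colour classes is admissible, and $\kappa(\phi)$ denotes the number of such edges. We put
\[
\kappa(W)=\min_{\phi\colon W\to\NN}\kappa(\phi)\qquad\text{and}\qquad\kappa_r(W)=\min_{\phi\colon W\to[r]}\kappa(\phi)\,.
\]
Finally, $V_p$ is the random set containing each vertex independently with probability $p$.

\begin{thm}\label{thm:transfer}
For all $s\ge2$, $B\ge1$, and $\eps>0$ there are $c$, $C>0$ such that for every $(B,\tau)$-bounded $s$-uniform pattern system $\cH$ and $C\tau\le p\le1$ we have
\[
\PP\big(\kappa(V_p)\ge p^s(\kappa(V)-\eps|\cH|)\big)\ge1-e^{-cpN}\,.
\]
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=v(H)$, $s=e(H)$, and $\tau=n^{-1/m_k(H)}$, and let $R$ be given by Theorem~\ref{thm:ER}. For large $C$ the assumption $C\tau\le1$ forces $n\ge R$. Let $V$ be the set of all $k$-subsets of $[n]$. For every $\ell$-set $X\subseteq[n]$, the system $\cH$ has one edge $E_X$, namely the edge set of the order-preserving copy of $H$ on $X$. The admissible partitions of $E_X$ are those induced by the maps $e\mapsto e_S$ with $S\subseteq[k]$. Thus $V_p$ is $\Gk$, and $\kappa(\phi)$ counts the canonical copies of $H$.

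If $j$ members of $E_X$ cover $w$ elements of $[n]$, then $j-1\le m_k(H)(w-k)$. Hence $\Delta_j\le n^{\ell-k}\tau^{j-1}$. Since $|\cH|=\binom n\ell\ge(n/\ell)^\ell$ and $N\le n^k$, the system is $(\ell^\ell,\tau)$-bounded.

Under any colouring of $V$, every $R$-subset of $[n]$ contains a set $X$ for which $E_X$ is admissible. Double counting gives $\kappa(V)\ge|\cH|/\binom R\ell$. Now apply Theorem~\ref{thm:transfer} with $\eps=\frac12\binom R\ell^{-1}$ and use $N\ge(n/k)^k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
The $0$-statement is observed in~\cite[Section~1.2]{AKMMcycles}. For the $1$-statement let $H^*$ be an ordered graph that is the vertex-disjoint union of all $v(H)!$ ordered versions of $H$. It follows from~\eqref{eq:mk} and $m_2(H)\ge1/2$ that $m_2(H^*)=m_2(H)$. A max-coloured copy of $H$ is min-coloured with respect to the reversed ordering. Hence a canonical copy of $H^*$ contains a copy of the required kind for every ordering of $V(H)$, and Theorem~\ref{thm:main} applies.
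\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:structure}]
We argue as in~\cite{RRS}. Let $p=Cn^{-1/m_k(H)}$ with $C$ from Theorem~\ref{thm:main}. There are finitely many $k$-graphs $F$ with $v(F)\le h$, $e(F)\geq 2$, and $e(F)-1>m_k(H)(v(F)-k)$. Each of them satisfies $n^{v(F)}p^{e(F)}=o(pn^k)$. By Harris' inequality, $\Gk$ contains none of them with probability at least
\[
\prod_F\big(1-p^{e(F)}\big)^{n^{v(F)}}=e^{-o(pn^k)}\,.
\]
For large $n$ this exceeds the failure probability in Theorem~\ref{thm:main}.
\end{proof}

\subsection{Reduction to boundedly many colours}
Theorem~\ref{thm:transfer} rests on two lemmata. The first one is the merging argument from the introduction.

\begin{lemma}\label{lem:merge}
For every $s$-uniform pattern system $\cH$, every $W\subseteq V$, and every $r\in\NN$ we have $\kappa(W)\ge\kappa_r(W)-\binom s2|\cH[W]|/r$.
\end{lemma}

\begin{proof}
Let $\phi\colon W\to\NN$ attain $\kappa(W)$, and let $f$ map the colours used by $\phi$ independently and uniformly to $[r]$. The colourings $\phi$ and $f\circ\phi$ induce the same partition of an edge unless $f$ identifies two colours appearing on it, which has probability at most $\binom s2/r$. Therefore $\kappa_r(W)\le\EE\,\kappa(f\circ\phi)\le\kappa(\phi)+\binom s2|\cH[W]|/r$.
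\end{proof}

The second lemma transfers the count for a fixed number of colours.

\begin{lemma}\label{lem:few}
For all $s$, $r\ge2$, $B\ge1$, and $\eps>0$ there is a $C>0$ such that for every $(B,\tau)$-bounded $s$-uniform pattern system $\cH$ and $C\tau\le p\le1$ we have
\[
\PP\big(\kappa_r(V_p)\ge p^s(\kappa_r(V)-\eps|\cH|)\big)\ge\tfrac34\,.
\]
\end{lemma}

Statements of this kind are not new. They are supplied by the transference principle of Conlon and Gowers~\cite{CG} and its generalisation by Allen, B\"ottcher, Lada, and Mergoni Cecchelli~\cite{ABLM}; see also Nenadov~\cite{Nenadov}. We need only a one-sided estimate, and Section~\ref{sec:few} gives a short direct proof of it.

Two estimates will be used both here and there. Let $C\ge1$, let $C\tau\le p\le1$, and write $\mu=p^s|\cH|$. From $|\cH|/N\le\Delta_1\le N\Delta_2\le B\tau|\cH|$ we get
\begin{equation}\label{eq:pN}
pN\ge C/B\,.
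\end{equation}
Moreover, summing over ordered pairs of intersecting edges, including $E=E'$, we have
\begin{equation}\label{eq:pairs}
\sum_{E\cap E'\ne\emptyset}p^{|E\cup E'|}\le|\cH|\sum_{j=1}^s\binom sj\Delta_jp^{2s-j}\le\frac{2^sB\mu^2}{pN}\,.
\end{equation}

To boost the probability we use Talagrand's convex distance inequality~\cite{Talagrand} in the following form. Let $\cA$ and $\cB$ be families of subsets of $V$ and let $u\ge0$. Suppose that for every $W\in\cB$ there are weights $w_v\ge0$ with $\sum_vw_v^2\le1$ such that $\sum_{v\in W\triangle W'}w_v\ge u$ for all $W'\in\cA$. Then $\PP(V_p\in\cA)\,\PP(V_p\in\cB)\le e^{-u^2/4}$.

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Set $r=\max\{2,\lceil32s^2/\eps\rceil\}$ and $c=\eps^2/(2^{s+9}sB)$, and let $C$ be large. Write $d_W(v)$ for the degree of $v$ in $\cH[W]$, and put $\sigma^2=2^{s+4}sB\mu^2/(pN)$. Let $\cB$ be the family of all $W\subseteq V$ satisfying
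\[
\kappa_r(W)\ge p^s\kappa_r(V)-\frac{\eps\mu}4\,,\qquad|\cH[W]|\le16\mu\,,\qquad\sum_{v\in W}d_W(v)^2\le\sigma^2\,.
\]
For $W=V_p$ the last sum has expectation $\sum_{E,E'}|E\cap E'|\,p^{|E\cup E'|}$, which is at most $\sigma^2/16$ by~\eqref{eq:pairs}. So Lemma~\ref{lem:few} with $\eps/4$ and Markov's inequality give $\PP(V_p\in\cB)\ge1/2$. By Lemma~\ref{lem:merge} and $\kappa_r(V)\ge\kappa(V)$, every $W\in\cB$ satisfies
\[
\kappa(W)\ge p^s\kappa(V)-\eps\mu/2\,.
\]

Let $\cA$ be the family of all $W'\subseteq V$ with $\kappa(W')<p^s\kappa(V)-\eps\mu$, and consider $W\in\cB$ and $W'\in\cA$. Restricting an optimal colouring of $W'$ to $W\cap W'$ and extending it arbitrarily to $W$ shows that
\[
\kappa(W)\le\kappa(W')+\sum_{v\in W\setminus W'}d_W(v)\,.
\]
Hence the weights $w_v=d_W(v)/\sigma$, which vanish outside $W$, satisfy the hypothesis of Talagrand's inequality with $u=\eps\mu/(2\sigma)$. Since $u^2/4=2cpN$, we obtain $\PP(V_p\in\cA)\le2e^{-2cpN}$. By~\eqref{eq:pN} this is at most $e^{-cpN}$ when $C$ is large.
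\end{proof}

\section{Colourings with boundedly many colours}\label{sec:few}

In this section we prove Lemma~\ref{lem:few}. We turn an optimal colouring of $V_p$ into an almost optimal one that extends to all of $V$ and is determined by a small sample of $V_p$. A union bound over the samples then finishes the proof. The first step adapts the sampling argument of Goldreich, Goldwasser, and Ron~\cite{GGR} for maximum cuts, which was applied to constraint satisfaction problems by Barak, Hardt, Holenstein, and Steurer~\cite{BHHS}. The second step is familiar from the container method (see, e.g.,~\cite{NS}). Sampling and fingerprints are also combined in~\cite{Nenadov}.

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Set
\[
M=\lceil2s^2/\eps\rceil\,,\qquad\lambda=(r+1)^M\,,\qquad\gamma=\frac{\eps^2}{2^{s+5}B}\,.
\]
Choose $\beta\in(0,1)$ with $(e\lambda/\beta)^\beta\le e^{\gamma/2}$, put $\eta=\beta/(16M)$, and let $C$ be large in terms of all these constants. Write $W=V_p$ and $\mu=p^s|\cH|$.

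Given a partition $V=A_1\cup\dots\cup A_M$, call an edge \emph{crossing} if it meets every class at most once. In a uniformly random partition an edge fails to be crossing with probability at most $\binom s2/M\le\eps/4$. So we can fix a partition with at most $\eps|\cH|/4$ non-crossing edges. Let $\kappa'(\phi)\le\kappa(\phi)$ be the number of crossing edges that are admissible under $\phi$. Then
\begin{equation}\label{eq:crossing}
\kappa'(\psi)\ge\kappa_r(V)-\eps|\cH|/4\qquad\text{for every }\psi\colon V\to[r]\,.
\end{equation}

Consider a partial colouring $\chi\colon U\to[r]$ with $U\subseteq V$, a vertex $v\in V$, and a colour $a\in[r]$. Let $g_\chi(v,a)$ be the number of crossing edges $E\ni v$ with $E\setminus\{v\}\subseteq U$ that are admissible when $v$ has colour $a$ and $E\setminus\{v\}$ is coloured by $\chi$. The \emph{best response} $b_\chi(v)$ is the smallest colour $a$ minimising $g_\chi(v,a)$.

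A \emph{fingerprint} is a tuple $(\chi_1,\dots,\chi_M)$ of partial colourings, and its \emph{support} is the union of their domains. It \emph{generates} the colouring $\psi\colon V\to[r]$ given by $\psi(v)=b_{\chi_i}(v)$ for $v\in A_i$. We call $\psi$ \emph{simple for $W$} if it is generated by a fingerprint whose support is a subset of $W$ of size at most $\beta pN$.

\begin{claim}\label{cl:approx}
With probability at least $7/8$, some colouring $\psi$ that is simple for $W$ satisfies $\kappa'(\psi|_W)\le\kappa_r(W)+\eps\mu/4$.
\end{claim}

\begin{claim}\label{cl:union}
With probability at least $7/8$, every colouring $\psi$ that is simple for $W$ satisfies $\kappa'(\psi|_W)\ge p^s\kappa'(\psi)-\eps\mu/4$.
\end{claim}

If both events occur, then~\eqref{eq:crossing} yields
\[
\kappa_r(W)\ge p^s\kappa'(\psi)-\eps\mu/2\ge p^s\kappa_r(V)-\eps\mu\,,
\]
as required. It remains to prove the two claims.
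\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:approx}]
Let $\phi_0\colon W\to[r]$ attain $\kappa_r(W)$, chosen by some fixed rule. Let $U_1,\dots,U_M$ be independent random subsets of $W$, each containing every element of $W$ independently with probability $\eta$. For $i=1,\dots,M$ put $\chi_i=\phi_{i-1}|_{U_i}$, and obtain $\phi_i$ from $\phi_{i-1}$ by giving every $v\in W\cap A_i$ the colour $b_{\chi_i}(v)$. Then $\phi_M=\psi|_W$, where $\psi$ is generated by $(\chi_1,\dots,\chi_M)$. The support has expected size at most $M\eta pN=\beta pN/16$, so $\psi$ is simple for $W$ with probability at least $15/16$.

For $v\in W\cap A_i$ define
\[
D_v=\max_{a\in[r]}\big|\eta^{1-s}g_{\chi_i}(v,a)-g_{\phi_{i-1}}(v,a)\big|\,.
\]
A crossing edge has at most one vertex in $A_i$, and $\phi_i(v)$ minimises $g_{\chi_i}(v,\cdot)$. Hence
\[
\kappa'(\phi_i)-\kappa'(\phi_{i-1})=\sum_{v\in W\cap A_i}\Big(g_{\phi_{i-1}}\big(v,\phi_i(v)\big)-g_{\phi_{i-1}}\big(v,\phi_{i-1}(v)\big)\Big)\le2\sum_{v\in W\cap A_i}D_v\,.
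\]
Summing over $i$ gives
\begin{equation}\label{eq:loss}
\kappa'(\psi|_W)\le\kappa_r(W)+2\sum_{v\in W}D_v\,.
\end{equation}

Fix $v\in A_i$ and condition on a set $W\ni v$ and on $U_1,\dots,U_{i-1}$. This determines $\phi_{i-1}$. For every $a\in[r]$ the random variable $\eta^{1-s}g_{\chi_i}(v,a)$ now has mean $g_{\phi_{i-1}}(v,a)$. Two edges meeting only in $v$ contribute independently to it, so its variance is at most
\[
\sum\big\{\eta^{1-|E\cap E'|}\colon E,E'\in\cH[W],\ v\in E\cap E',\ |E\cap E'|\ge2\big\}\,.
\]
We sum over $a$ and average over $W$. Since $\tau/(\eta p)\le1/(\eta C)\le1$, this gives
\[
\EE\big[D_v^2\mid v\in W\big]\le r\sum_{j=2}^s\Delta_1\binom{s-1}{j-1}\Delta_j\,p^{2s-j-1}\eta^{1-j}\le\frac{2^srB^2}{\eta C}\Big(\frac\mu{pN}\Big)^2\,.
\]
By the Cauchy--Schwarz inequality and the choice of $C$,
\[
\EE\Big[2\sum_{v\in W}D_v\Big]\le2B\Big(\frac{2^sr}{\eta C}\Big)^{1/2}\mu\le\frac{\eps\mu}{64}\,.
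\]
So the error term in~\eqref{eq:loss} is at most $\eps\mu/4$ with probability at least $15/16$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:union}]
Fix a fingerprint with support $U$, and let $\psi$ be the colouring it generates. The random variable $X=\kappa'(\psi|_W)$ counts the members of a fixed family of $\kappa'(\psi)$ edges that are contained in $W$. Janson's inequality~\cite[Theorem~2.14]{JLR} states that $\PP(X\le\EE X-x)\le\exp(-x^2/(2\bar\Delta))$ for $x\geq0$, where $\bar\Delta$ is the sum in~\eqref{eq:pairs} restricted to that family. Thus
\[
\PP\big(X<p^s\kappa'(\psi)-\eps\mu/4\big)\le e^{-\gamma pN}\,.
\]
This event is decreasing and the event $U\subseteq W$ is increasing. By Harris' inequality, both occur with probability at most $p^{|U|}e^{-\gamma pN}$. There are at most $\lambda^{|U|}$ fingerprints with support $U$, and
\[
\sum_{u\le\beta pN}\binom Nu(\lambda p)^u\le\Big(\frac\lambda\beta\Big)^{\beta pN}\sum_{u\ge0}\frac{(\beta pN)^u}{u!}=\Big(\frac{e\lambda}\beta\Big)^{\beta pN}\le e^{\gamma pN/2}\,.
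\]
So the claim fails with probability at most $e^{-\gamma pN/2}$, which is at most $1/8$ by~\eqref{eq:pN}.
\end{proof}

\section{Avoiding canonical copies in random graphs}\label{sec:graphs}

This section contains the proof of Theorem~\ref{thm:graphs}. The upper bound in part~(\emph{c}) is given by Theorem~\ref{thm:main}. For an ordered graph $H$ let $a(H)$ and $b(H)$ be the numbers of vertices that occur as the minimum and as the maximum of an edge. These are the numbers of colours in a min-coloured and in a max-coloured copy. If both are at least three, then every canonical copy in a $2$-colouring is monochromatic. The work lies in the remaining cases. We shall use freely that $H$ and its mirror image have the same threshold.

\subsection{Sparse blocks}
We first reduce the $0$-statements to deterministic colouring problems, following the approach of~\cite{RR93,NPSS}. Let $J$ and $G$ be unordered $k$-graphs. Call two copies of $J$ in $G$ adjacent if they share an edge. A \emph{$J$-block} of $G$ is the union of the copies in a connected component of this relation. Distinct blocks are edge-disjoint and every copy of $J$ lies in a block, so the blocks can be coloured separately. A $k$-graph is \emph{$d$-sparse} if each of its non-empty subhypergraphs $F$ satisfies $e(F)<d\cdot v(F)$. In that case every such $F$ has a vertex of degree less than $kd$.

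\begin{lemma}\label{lem:blocks}
Let $J$ be a strictly balanced $k$-graph and $d=m_k(J)$. If $p\ll n^{-1/d}$, then a.a.s.\ every $J$-block of $\Gk$ is $d$-sparse.
\end{lemma}

\begin{proof}
Write $p=n^{-1/d}/\omega$ with $\omega\to\infty$, and put $\rho(F)=v(F)-e(F)/d$. A \emph{step} adds to a $k$-graph $F$ a copy $J'\not\subseteq F$ of $J$ that shares an edge with $F$. It changes $\rho$ by $\rho(J)-\rho(F\cap J')$. The step is \emph{regular} if $F\cap J'$ is a single edge with no further vertices. Since $J$ is strictly balanced, regular steps preserve $\rho$, and all other steps decrease it by at least some $\delta=\delta(J)>0$. A block can be grown by steps from any of its subhypergraphs with at least one edge. Hence it suffices to show that a.a.s.\ every block $F$ has $\rho(F)>0$.

Suppose that $\rho(F)\le0$. Start with a copy $J_1\subseteq F$. Given $F_{i-1}=J_1\cup\dots\cup J_{i-1}$, choose a copy $J_i\not\subseteq F_{i-1}$ sharing an edge with $J_{\pi(i)}$, where $\pi(i)<i$ is as small as possible. Stop at the first $h$ with $\rho(F_h)\le0$. The function $\pi$ is non-decreasing and $e(F_h)\ge h$. As $\rho(J)<k$, at most $k/\delta+1$ steps are not regular.

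We count the possible isomorphism types of $F_h$. There are at most $4^h$ choices for $\pi$. Given $\pi$, there are at most $e(J)^2k!$ ways to perform each regular step. The positions of the other steps and the identifications of vertices made in them account for a factor polynomial in $h$. So there are at most $A^h$ types for some constant $A=A(J)$. Each type appears in $\Gk$ with probability at most $n^{\rho(F_h)}\omega^{-e(F_h)}\le\omega^{-h}$, and $\sum_{h\ge1}(A/\omega)^h=o(1)$.
\end{proof}

\subsection{Graphs containing a cycle}
We need two colouring lemmata.

\begin{lemma}\label{lem:triangle}
Every $2$-sparse graph $F$ with $V(F)\subseteq[n]$ has an edge colouring $\phi$ with three colours such that $\phi(xz)\notin\{\phi(xy),\phi(yz)\}$ for every triangle $x<y<z$.
\end{lemma}

\begin{proof}
Call $xz$ the long edge and $xy$, $yz$ the short edges of such a triangle. Take a vertex $v$ of degree at most three and colour $F-v$ by induction. Then colour the edges $vw$ in order of decreasing length $|v-w|$. At its turn, $vw$ lies in at most two triangles, and each of them forbids at most one colour. Indeed, if $vw$ is short, then it only has to differ from the long edge. If $vw$ is long, then the short edge at $v$ is still uncoloured.
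\end{proof}

For $q\ge2$ let $Q_q$ be the ordered complete bipartite graph in which two \emph{left} vertices precede $q$ \emph{right} vertices. It is strictly balanced with $m_2(Q_q)=2-1/q$.

\begin{lemma}\label{lem:bipartite}
Every $(2-1/q)$-sparse ordered graph $F$ has an edge colouring with $2q-1$ colours that admits no canonical copy of $Q_q$.
\end{lemma}

\begin{proof}
Since $K_{2,4q-2}$ is not $(2-1/q)$-sparse, any two vertices of $F$ have at most $4q-3$ common neighbours. Let $v$ have minimum degree, so that $d(v)\le3$, and $d(v)\le2$ if $q=2$. Colour $F-v$ by induction, and colour the edges at $v$ by a uniformly random injection into the $2q-1$ colours. There are too few colours for a rainbow copy, and no copy through $v$ is monochromatic.

In a min-coloured copy through $v$, the vertex $v$ must be a right vertex. If $x$ and $y$ are the left vertices, then the colour pair $(\phi(xv),\phi(yv))$ equals $(\phi(xz),\phi(yz))$ for $q-1$ further common neighbours $z$. Given $x,y\in N(v)$, at most $(4q-4)/(q-1)=4$ colour pairs occur that often in $F-v$.

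In a max-coloured copy through $v$, the vertex $v$ must be a left vertex. This forces $d(v)=q\le3$, and the other left vertex $y$ satisfies $\phi(yz)=\phi(vz)$ for all $z\in N(v)$. There are at most $4q-4$ candidates for $y$.

For $q\ge4$, a canonical copy therefore arises with probability at most $3\cdot4/(7\cdot6)<1$. For $q=3$ the probability is at most $3\cdot4/20+8/60<1$. For $q=2$ both cases require that $v$ repeats the colour pair of one of at most four other common neighbours of its two neighbours, which has probability at most $4/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs} for graphs containing a cycle]
Suppose first that $H$ is not a triangle, and let $p\ll n^{-1/m_2(H)}$. If $a(H),b(H)\ge3$, then we are done by Theorem~\ref{thm:RR} with $r=2$. By symmetry, and since $H$ is not a star, we may thus assume that $a(H)=2$. Let $x<y$ be the two minima and let $q$ be the number of their common neighbours. These neighbours come after $y$, and all remaining vertices have degree one.

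If $xy\notin E(H)$, then $q\ge2$, $Q_q\subseteq H$, and $m_2(H)=2-1/q$. By Lemmata~\ref{lem:blocks} and~\ref{lem:bipartite}, a.a.s.\ $G(n,p)$ has a colouring with no canonical $Q_q$, and hence with no canonical $H$.

If $xy\in E(H)$, then $H$ contains a triangle, $m_2(H)=2$, and $e(H)\ge4$. By Lemma~\ref{lem:blocks} we may colour all $K_3$-blocks of $G(n,p)$ as in Lemma~\ref{lem:triangle}. We use the same three colours throughout, also for the edges outside the blocks. Then no copy of $H$ is rainbow. The other three canonical patterns are excluded too, since no triangle is monochromatic, min-coloured, or max-coloured.

Now let $H$ be a triangle. A triangle $x<y<z$ fails to be canonical if and only if
\begin{equation}\label{eq:K3}
\phi(xy)=\phi(yz)\ne\phi(xz)\,.
\end{equation}
This cannot hold for all triangles of $K_4$, as it would give $\phi(12)=\phi(23)=\phi(34)=\phi(13)$. For $p\gg n^{-2/3}$, a.a.s.\ $G(n,p)$ contains a $K_4$, and so $\hp_H\le n^{-2/3}$.

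Let $p\ll n^{-2/3}$. By Markov's inequality, a.a.s.\ $G(n,p)$ has no subgraph with $j\in\{4,5,6\}$ vertices and $2j-2$ edges, and none with $7$ vertices and $11$ edges. Grow a $K_3$-block from a triangle by steps. A step adds either one vertex and two edges, or only edges. Just before the first step of the second kind we would have $j\ge4$ vertices and $2j-3$ edges. Then $j\le6$, and the step would create a forbidden subgraph. So every step adds a new vertex and creates exactly one triangle, which has one old edge. Whatever the colour of that edge, the two new edges can be coloured so that~\eqref{eq:K3} holds.
\end{proof}

\subsection{Forests}
For forests the threshold is governed by the following dichotomy.

\begin{lemma}\label{lem:forests}
An ordered forest $H$ with at least two edges and no isolated vertices satisfies $t(H)<\infty$ if and only if it is exceptional.
\end{lemma}

\begin{proof}
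Suppose that $H$ is not exceptional, and let $F$ be any ordered forest. Root every component of $F$ and consider three colourings of its edges.
\begin{itemize}
\item The colour $\phi_1(e)$ is the parity of the depth of $\min e$.
\item The colour $\phi_2(e)$ is red if $\min e$ is the parent of $\max e$, and blue otherwise.
\item Under $\phi_3$, distinct edges have the same colour if and only if they have the same minimum and this vertex has even depth.
\end{itemize}
We show that one of them admits no canonical copy of $H$.

Assume first that $a(H),b(H)\ge3$, so that a $2$-colouring only has to avoid monochromatic copies. If $H$ contains a path $xyz$ with $x<y<z$, then $\phi_1$ does so. Otherwise, since~\ref{E2} fails for $H$ and its mirror image, some vertex of $H$ has two smaller neighbours and some vertex has two larger neighbours. Under $\phi_2$ the former is impossible in red and the latter in blue.

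By symmetry and the failure of~\ref{E1}, we may now assume that $a(H)=2$ and that each of the two minima $x<y$ is the minimum of at least two edges. As~\ref{E2} fails, either $xy$ is an edge, or $x$ and $y$ have a common neighbour $z$.

In the first case all edges of $H$ have distinct maxima, so max-coloured copies are rainbow. We use $\phi_3$. In any copy, one of $x$, $y$ has even depth, so the copy is not rainbow. The other one has odd depth, so the copy is neither monochromatic nor min-coloured.

In the second case $b(H)=e(H)-1\ge3$, and we use $\phi_2$. In any copy, one of $x$, $y$ is a child of $z$. Its edge to $z$ is blue and its other edges are red, so the copy is neither monochromatic nor min-coloured. Thus $t(H)=\infty$.

Conversely, suppose that $H$ satisfies~\ref{E2}. Choose $R$ with $K_R\can(H)$. Let $F$ have the vertices $x_j$ for $j\in[R]$ and $z_{ij}$ for $1\le i<j\le R$, ordered by increasing $j$ with ties broken arbitrarily, and the edges $x_iz_{ij}$. A colouring of $F$ defines a colouring of $K_R$ in which $ij$ receives the colour of $x_iz_{ij}$. A canonical copy of $H$ in $K_R$ lifts to one in $F$, by sending a centre $i$ to $x_i$ and its leaf $j$ to $z_{ij}$.

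Finally, suppose that $H$ satisfies~\ref{E1} but not~\ref{E2}. Then $H$ consists of a star with $q$ edges and smallest vertex $x$ as its centre, together with an edge $f$ that meets the star in exactly one vertex and has $\min f\ne x$. Let $T$ be an infinite tree with $V(T)\subseteq\QQ$ in which every neighbourhood is dense in $\QQ$. Any order-preserving embedding of a subtree of $H$ into $T$ can be extended by a further edge of $H$ in infinitely many ways. By K\H{o}nig's lemma, applied to the partitions of finite sets of edges into colour classes, it suffices to show that $T\can(H)$.

If some vertex of $T$ is the minimum of $q$ edges of the same colour, then this star extends to a copy of $H$, which is monochromatic or min-coloured. Otherwise, whenever we add a vertex to the right of its neighbour, we can give the new edge a colour not used so far. If $\max f=x$, we embed $f$ first and obtain a rainbow copy. If $\min f$ is a leaf of the star, we embed $f$ last and obtain a rainbow copy. If $\max f$ is a leaf $z$ of the star, we embed $f$ and $xz$ first and obtain a rainbow or max-coloured copy.
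\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs} for forests]
For $p\ll1/n$ the random graph is a.a.s.\ a forest. If $H$ is not exceptional, then $m_2(H)=1$, and Lemma~\ref{lem:forests} gives the $0$-statement.

If $H$ is exceptional, then $t=t(H)$ is finite. For $p\ll n^{-1-1/t}$, a.a.s.\ all components of $G(n,p)$ are trees with fewer than $t$ edges, so $G(n,p)\can(H)$ fails. For $p\gg n^{-1-1/t}$, the second moment method shows that a.a.s.\ $G(n,p)$ contains an order-preserving copy of any fixed forest whose components have at most $t$ edges.
\end{proof}

\section{Avoiding canonical cliques in random hypergraphs}\label{sec:cliques}

The $k$-graph $K_\ell^{(k)}$ is strictly balanced with $m_k(K_\ell^{(k)})=\big(\binom\ell k-1\big)/(\ell-k)$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:blocks}, Theorem~\ref{thm:cliques} reduces to the following statement.

\begin{lemma}\label{lem:cliques}
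Let $\ell>k\ge3$ and $d=m_k(K_\ell^{(k)})$. Every $d$-sparse ordered $k$-graph $F$ has an edge colouring that admits no canonical copy of $K_\ell^{(k)}$.
\end{lemma}

For $\ell\ge k+2$ it is enough to avoid monochromatic cliques in two colours, which was done in~\cite{NPSS}. We include a short argument for this case. We use the Kruskal--Katona theorem~\cite{Kruskal,Katona}: among all families with a given number of sets of a given size, an initial segment of the colexicographic order has the fewest subsets of each smaller size.

\begin{proof}
We refer to copies of $K_\ell^{(k)}$ as cliques and argue by induction on $v(F)$. Let $v$ be a vertex of degree less than $kd$, and suppose that $F-v$ is already coloured.

\smallskip\noindent\emph{Case 1: $\ell\ge k+2$.}
A canonical clique that is not monochromatic has at least $\ell-k+1\ge3$ colours. So we construct a $2$-colouring with no monochromatic clique. Since $k\ge3$ and $\ell-k\ge2$, we have
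\[
kd<\frac{\ell-k+1}{\ell-k}\binom\ell{k-1}\le\frac{\ell+1}{\ell-k+2}\binom\ell{k-1}=\binom{\ell+1}{k-1}\,.
\]
By the Kruskal--Katona theorem, $v$ lies in fewer than $\binom{\ell+1}{\ell-1}$ cliques. Each of them has $\binom{\ell-1}{k-1}\ge\binom{\ell-1}2$ edges at $v$ and at least one edge avoiding $v$. If the edges at $v$ are coloured at random, then the expected number of monochromatic cliques is less than $\binom{\ell+1}22^{-\binom{\ell-1}2}$. This is less than $1$, as $\ell\ge5$.

\smallskip\noindent\emph{Case 2: $\ell=k+1$.}
Now $d=k$, so $v$ has degree at most $k^2-1$. In a given clique let $e_i$ be the edge omitting the $i$-th vertex. For $i<j$, the edges $e_i$ and $e_j$ differ exactly in the positions $i,\dots,j-1$. Hence the clique is not canonical if
\begin{equation}\label{eq:spoil}
\phi(e_i)=\phi(e_j)\ne\phi(e_h)\qquad\text{for some }i<h<j\,.
\end{equation}
Every clique through $v$ has one coloured edge, and we can achieve~\eqref{eq:spoil} by suitably colouring any two of its edges at $v$. So it suffices to assign to these cliques pairwise disjoint pairs of their edges at $v$. By Hall's theorem this is possible if
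\begin{equation}\label{eq:hall}
\text{any $j$ cliques through $v$ together contain at least $2j$ edges at $v$.}
\end{equation}
By the Kruskal--Katona theorem, for $j\le2k$ this number of edges is at least the sum of the first $j$ terms of the sequence
\[
k,\ k-1,\ \dots,\ 1,\ 0,\ k-1,\ k-2,\ \dots,\ 1\,.
\]
All $2k$ terms add up to $k^2$, so $v$ lies in at most $2k-1$ cliques. For $j\le k+1$ the first $j$ terms have average at least $k/2$, and the terms in positions $k+2,\dots,2k-1$ are at least $2$. This proves~\eqref{eq:hall} for $k\ge4$.

Let $k=3$ and suppose that~\eqref{eq:hall} fails. A minimal violating family corresponds to $j$ triangles in the link graph of $v$ whose union $L$ has fewer than $2j$ edges. Moreover, $e(L)\le8$. By minimality $L$ has no vertex of degree two, so it is $K_4$ or the wheel with four spokes. The wheel has eight edges and only four triangles. Thus $L=K_4$ and $j=4$, which means that $v$ lies in a copy of $K_5^{(3)}$. At most two edges at $v$ lie outside this copy. So there is at most one further clique through $v$, and we assign these two edges to it.

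It remains to colour the six edges at $v$ in the $K_5^{(3)}$. Label its vertices $1<\dots<5$, where by symmetry $v\in\{1,2,3\}$, and write $ij$ for the edge \emph{omitting} $i$ and $j$. In the clique omitting $i$, the edges $e_1,\dots,e_4$ are the edges $ij$ with $j\ne i$, in increasing order of $j$. Let $c_j$ be the given colour of the edge $vj$, and let $\alpha$ and $\beta$ be two new colours.
\begin{itemize}
\item If $v=1$, give $23$, $24$, $25$, $34$, $35$, $45$ the colours $\alpha$, $\beta$, $\alpha$, $c_3$, $c_5$, $c_4$.
\item If $v=2$, give $14$ and $45$ the colour $\beta$, and the other four edges the colour $\alpha$.
\item If $v=3$, give all six edges the colour $\alpha$.
\end{itemize}
The four cliques through $v$ then carry the colour sequences
\[
\begin{array}{lllll}
v=1\colon&(c_2,\alpha,\beta,\alpha),&(c_3,\alpha,c_3,c_5),&(c_4,\beta,c_3,c_4),&(c_5,\alpha,c_5,c_4),\\
v=2\colon&(c_1,\alpha,\beta,\alpha),&(\alpha,c_3,\alpha,\alpha),&(\beta,c_4,\alpha,\beta),&(\alpha,c_5,\alpha,\beta),\\
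v=3\colon&(\alpha,c_1,\alpha,\alpha),&(\alpha,c_2,\alpha,\alpha),&(\alpha,\alpha,c_4,\alpha),&(\alpha,\alpha,c_5,\alpha),
\end{array}
\]
and each of them satisfies~\eqref{eq:spoil}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\subsection{Lower bounds for general hypergraphs}
For $k\ge3$ we have proved a matching $0$-statement only for cliques. If $H$ is strictly balanced, then Theorem~\ref{thm:main} and Lemma~\ref{lem:blocks} reduce the problem to a deterministic one: $\hp_H=n^{-1/m_k(H)}$ holds if and only if no $m_k(H)$-sparse ordered $k$-graph $F$ satisfies $F\can(H)$. A complete answer seems difficult. Even for a fixed number of colours the Ramsey threshold of a general hypergraph is unknown~\cite[Problem~2.3]{Conlon}, and it can differ from $n^{-1/m_k(H)}$~\cite{GNPSST}.

\subsection{Finer questions for graphs}
Theorem~\ref{thm:graphs} expresses the threshold of an exceptional forest through the finite Ramsey-type parameter $t(H)$, for which we have no general formula. Also, our results concern only the order of magnitude of the thresholds. For a fixed number of colours the Ramsey threshold of a clique is sharp~\cite{FKSS}, and it would be interesting to know whether the same holds for $G(n,p)\can(K_\ell)$ when $\ell\ge4$.

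\end{document}
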